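\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\HH{\mathbb H^n}
\def\RR{\mathbb R^{n,1}}
\def\E#1#2{\langle #1,#2\rangle}
\def\eps{\varepsilon}
\def\dom{\mathcal D_\tau}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}

\begin{document}

\title{Geodesic Stratifications of Flat Spacetimes\\ and Mess' Theorem in Higher Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M=\HH/\Gamma$ be a closed hyperbolic manifold. Every class $[\tau]\in H^1(\Gamma,\RR)$ is the holonomy of a unique maximal globally hyperbolic future complete flat spacetime $Y_\tau\cong\mathbb R_+\times M$ \cite{Mess,Barbot,Bonsante}. We prove a rigidity theorem for the \emph{geodesic stratification} of $Y_\tau$, valid for all $n\geq3$ and all $\tau$. We then use it to extend Mess' description of flat spacetimes by \emph{measured laminations} to higher dimension.

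For $n=2$ Mess showed that $Y_\tau$ arises from a unique measured geodesic lamination of $M$. The singularity in the past of $Y_\tau$ is the real tree dual to the lamination \cite{BG}. The lamination is as thin as possible: it has Hausdorff dimension $1$, by the theorem of Birman and Series \cite{BS}.

For arbitrary $n$, Bonsante \cite{Bonsante} associated with $Y_\tau$ a decomposition of $\HH$ into ideal convex sets, the \emph{pieces} of its geodesic stratification. He showed that a stratification with a transverse measure produces a spacetime, and asked whether every spacetime is obtained in this way. He proved this in dimension $3+1$ when the singularity is simplicial. The stratification is then locally finite, as in the bending constructions of \cite{JM,BartScannell,Monroe}. For general $\tau$, Belraouti \cite{Belraouti} studied the metric of the singularity, and Barbot and Fillastre \cite{BF} studied a mean curvature measure which generalizes the length of the lamination. These works leave the shape of the stratification open. They do not exclude, for instance, that a set of positive volume is filled by lower dimensional pieces, as happens for domains with no group action. Rigidity theorems for complete totally geodesic subspaces \cite{Zeghib,LeeOh} do not apply, because pieces have boundary.

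We show that \emph{all the entropy of the stratification comes from subgroups of $\Gamma$}. An ergodic measure of positive entropy on the geodesics contained in pieces lives on a single piece with non-elementary stabilizer. This gives a formula for the Hausdorff dimension of the set of ideal points of the pieces. It also gives the theorems of Birman--Series and of Mess in every dimension, with one possible obstruction: a piece whose stabilizer is large and rotates the normal space by an infinite group. Finally we prove that over suitable finite covers of an arithmetic manifold Mess' theorem holds on an open set of full measure in $H^1$.

Two limitations should be stated at once. We do not know whether the obstruction can be removed. Moreover, our transverse measures are finite on almost every geodesic segment, whereas Bonsante's definition asks for this on every admissible path.

Some of the ideas have known sources. Section \ref{hopf} is a Hopf argument in the spirit of Ledrappier's invariance principle \cite{Ledrappier}; it was suggested by Buzzi's theorem that piecewise isometries have zero entropy \cite{Buzzi}. Section \ref{entropy} uses the algebraicity of $\Gamma$ as the closing lemmas of homogeneous dynamics do \cite{EMV,LMW}. Moving a cohomology class by the commensurator, as in section \ref{generic}, is familiar from the study of virtual Betti numbers \cite{Venkataramana}.

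The results are stated in section \ref{prelim} and proved in sections \ref{hopf}--\ref{generic}. The last section discusses what remains open.

\section{Preliminaries and Statement of the Main Theorems}\label{prelim}

Throughout, $n\geq3$ and $\Gamma$ is a torsion-free cocompact lattice of $G=\mathrm{SO}^+(n,1)$. We regard $\HH$ as the future unit hyperboloid of $\RR$. A base point $o\in\HH$ gives a Euclidean norm $|\cdot|$ on $\RR$, for which $\|g\|=\|g^{-1}\|=e^{d(o,go)}$. Points of $\partial\HH$ are represented by null vectors $\xi$ with $\E\xi o=-1$. We write $\Lambda(\Delta)$ for the limit set of a subgroup $\Delta$, and $\dim_H$, $\dim_P$ for Hausdorff and packing dimension. The empty set is given dimension $0$.

\paragraph{Regular domains.}
A cocycle $\tau$ defines an affine action $\gamma_\tau p=\gamma p+\tau_\gamma$. A \emph{regular domain} is a nonempty open set which is the intersection of the futures of a family of null hyperplanes, not all parallel. We use the following results of \cite{Bonsante}.
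\begin{itemize}
\item[(B1)] There is a unique $\Gamma_\tau$-invariant regular domain $\dom$, and $Y_\tau=\dom/\Gamma_\tau$.
\item[(B2)] For future timelike $x$ the maximum $u(x)=\max\{\E px: p\in\overline{\dom}\}$ exists, and it depends continuously on $\tau$.
\end{itemize}
The function $u$ is convex and homogeneous. The maximizers form its subdifferential $\partial u(x)$, a compact convex set. The \textbf{singularity in the past} is $\Sigma=\bigcup_x\partial u(x)$. For $p\in\Sigma$ put $F(p)=\{x\in\HH:p\in\partial u(x)\}$.
\begin{itemize}
\item[(B3)] Each $F(p)$ is the convex hull of its ideal points. The level surface of the cosmological time at height $a$ is $\widetilde S_a=\{p+ax: p\in\Sigma,\ x\in F(p)\}$. It is a $\mathrm C^1$ hypersurface, and its Gauss map $N(p+ax)=x$ is locally Lipschitz.
\end{itemize}

\paragraph{Pieces.}
A \textbf{piece} is a nonempty face $C$ of some $F(p)$, possibly $F(p)$ itself. The \textbf{$k$-stratum} $X_{(k)}$ is the union of the pieces of dimension at most $k$. By (B3), every piece is the convex hull of its ideal points.

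Pieces correspond to faces of the graph of $u$. Hence their relative interiors $\ri C$ partition $\HH$, and a piece which meets $\ri C$ has $C$ as a face. The set $C^*=\partial u(x)$ does not depend on $x\in\ri C$, and it is parallel to the Euclidean space $C^\perp=(\Span C)^\perp$.

Every piece $C$ has a canonical \emph{defining chain} $(w_0,\ldots,w_r)$. Let $w_0$ be the barycenter of $C^*$, and put $K_0=F(w_0)$. If $K_{i-1}\neq C$, the vectors $w\in C^\perp\cap\Span K_{i-1}$ such that $\E w\cdot\leq0$ on $K_{i-1}$ form a nonzero closed convex cone containing no line. Let $w_i\neq0$ be the barycenter of its intersection with the unit ball of $C^\perp$, and put $K_i=K_{i-1}\cap w_i^\perp$. The dimension drops at each step, so we reach $K_r=C$. The construction is Borel, and it is equivariant if $\Gamma$ acts affinely on $w_0$ and linearly on the other $w_i$. In particular the stabilizer $\Gamma_C$ of $C$ fixes the point $w_0\in\Sigma$.

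\begin{defi}
A piece $C$ is \textbf{periodic} if $\ri C$ contains the axis of an element of $\Gamma$. It is \textbf{twisted} if the image of $\Gamma_C$ in the orthogonal group of $C^\perp$ is infinite. Writing $\Gamma_p$ for the stabilizer of $p\in\Sigma$, we put
\[
d_\tau=\sup_{p\in\Sigma}\dim_H\Lambda(\Gamma_p),\qquad
\delta_\tau=\sup_{C\ \mathrm{twisted}}\dim_H\Lambda(\Gamma_C),
\]
with $\delta_\tau=0$ if no piece is twisted.
\end{defi}
There are countably many periodic pieces, and $\delta_\tau\leq d_\tau$. Only pieces of dimension between $2$ and $n-2$ can contribute to $\delta_\tau$.

\paragraph{Measured laminations.}
Consider any $\Gamma$-invariant family of closed convex subsets of $\HH$, each the convex hull of its ideal points, whose relative interiors partition $\HH$. Call its members of dimension $n$ \emph{plaques}, and those of dimension $n-1$ \emph{leaves}. For $x,y\in\HH$ let $\mathcal L(x,y)$ be the set of leaves which meet $[x,y]$ and whose hyperplane separates $x$ from $y$. For such a leaf, $\mathbf n_C$ is the unit normal with $\E{\mathbf n_C}y>0$.

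\begin{defi}
A \textbf{measured lamination} of $M$ is a family as above whose plaques cover almost all of $\HH$, together with a $\Gamma$-invariant Borel measure $\mu$ on the set of leaves, such that:
\begin{enumerate}
\item $\mu(\mathcal L(x,y))<\infty$ for almost every $(x,y)$;
\item the vectors $\rho(x,y)=\int_{\mathcal L(x,y)}\mathbf n_C\,\mathrm d\mu(C)$ satisfy $\rho(x,y)+\rho(y,z)=\rho(x,z)$ for almost every $(x,y,z)$.
\end{enumerate}
We identify measured laminations which have the same $\rho$ almost everywhere, that is, which induce the same vector valued measure $\mathbf n\,\mathrm d\mu$ on almost every geodesic.
\end{defi}
Leaves may meet along their boundaries, and condition 2 says that they are balanced there. It is automatic in dimension two. By Fubini's theorem $\rho(x,y)=\rho(y)-\rho(x)$ almost everywhere, for a map $\rho:\HH\to\RR$ which is unique up to a constant. Invariance gives $\rho(\gamma x)=\gamma\rho(x)+\tau_\gamma$ for a cocycle $\tau$. This is the formula of Mess and Bonsante, and we call $[\tau]$ the \emph{class} of the measured lamination.

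\paragraph{Main results.}
The first theorem holds without any assumption on $M$ or $\tau$.

\begin{teo}\label{main1}
Let $[\tau]\in H^1(\Gamma,\RR)$.
\begin{enumerate}
\item Let $m$ be an ergodic probability measure of entropy $h>0$ for the geodesic flow of $M$. Suppose that almost every geodesic lifts into a piece. Then there is a single periodic piece $C$ such that almost every geodesic lifts into $\ri C$, and $\dim_H\Lambda(\Gamma_C)\geq h$.
\item The set of all ideal points of all pieces has Hausdorff and packing dimension $d_\tau$.
\item For every $k$ we have $\dim_HX_{(k)}\leq\dim_PX_{(k)}\leq k+(k+1)\delta_\tau$.
\end{enumerate}
\end{teo}

\begin{teo}\label{main2}
A measured lamination of $M$ is determined by its class. If $\delta_\tau<1/n$, then the following hold.
\begin{enumerate}
\item $[\tau]$ is the class of a measured lamination. It consists of the pieces of $Y_\tau$, and $\mu$ is the image of the length measure of the singularity under $p\mapsto F(p)$.
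\item At almost every point $q\in\widetilde S_a$ the principal curvatures are $1/a$ and $0$, with multiplicities $k$ and $n-k$. Here $k$ is the dimension of the piece whose relative interior contains $N(q)$.
\end{enumerate}
\end{teo}

\begin{teo}\label{main3}
Suppose that $M$ is arithmetic and $H^1(\Gamma,\RR)\neq0$, and let $\eps>0$. There is a finite index subgroup $\Gamma'$ of $\Gamma$ with the following property. For every finite index subgroup $\Gamma''$ of $\Gamma'$, the set
\[
\{[\tau]\in H^1(\Gamma'',\RR): d_\tau\geq\eps\}
\]
is closed and is contained in a countable union of proper linear subspaces.
\end{teo}

Manifolds as in theorem \ref{main3} exist in every dimension \cite{Millson,JM}. Taking $\eps=1/n$ we obtain the following statement.

\begin{cor}
Every closed arithmetic hyperbolic $n$-manifold with $H^1(\Gamma,\RR)\neq0$ has a finite cover over which an open set of flat spacetimes of full measure consists of spacetimes given by a unique measured lamination. The same holds over all further finite covers.
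\end{cor}

If no twisted piece has non-elementary stabilizer, then $\delta_\tau=0$. In this case theorem \ref{main2} applies and $\dim_HX_{(k)}\leq k$ for all $k$, which is the exact analogue of the Birman--Series theorem. This always happens for $n=3$.

\section{Asymptotic Geodesics in the Stratification}\label{hopf}

In this section we show that typical asymptotic geodesics of the stratification lie in the same piece.

Let $g_t$ be the geodesic flow. A vector $v\in T^1\HH$ defines a geodesic $c_v$, with endpoints $v^\pm$, and a ray $c_v[0,\infty)$. Let $L_\tau$ be the set of $v$ whose ray lies in a piece. This means exactly that $u$ is linear on the cone over the ray. So $L_\tau$ is closed, $\Gamma$-invariant and forward invariant.

Fix an ergodic invariant probability measure $m$ on $L_\tau/\Gamma$, and let $\widetilde m$ be its $\Gamma$-invariant lift. For almost every $v$ the whole geodesic $c_v$ lies in a piece. It then lies in the relative interior of exactly one piece, which we denote by $C(v)$.

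\begin{prop}\label{hopfprop}
There is a set of full $\widetilde m$-measure on which $C(v)$ depends only on $v^-$.
\end{prop}
\begin{proof}
Let $(w_0(v),\ldots,w_r(v))$ be the defining chain of $C(v)$. It is invariant under the flow, and $r$ is almost everywhere constant by ergodicity. By Lusin's theorem there is a compact set of $m$-measure greater than $1/2$ on whose lift $Q$ all the $w_i$ are continuous. By the ergodic theorem, almost every backward orbit spends an asymptotic proportion of time greater than $1/2$ in $Q$.

Let $v,v'$ have this property and have the same backward endpoint $\xi$. After sliding $v'$ along its orbit we may assume that the distance between $g_{-t}v$ and $g_{-t}v'$ tends to $0$. There are $t_j\to+\infty$ for which both $g_{-t_j}v$ and $g_{-t_j}v'$ belong to $Q$. Passing to a subsequence, we find $\gamma_j\in\Gamma$ such that $\gamma_jg_{-t_j}v$ and $\gamma_jg_{-t_j}v'$ have a common limit in $Q$. Hence the vectors $z_i=w_i(v)-w_i(v')$ satisfy $\gamma_jz_i\to0$.

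The vectors $\gamma_j(e^{t_j}\xi)$ are bounded, and so are the vectors $\gamma_jb$ for any fixed $b\in(\Span c_v)^\perp$. Pairing them with $\gamma_jz_i$ shows that $z_i$ is orthogonal to $\xi$ and to every such $b$. So $z_i$ is a multiple of $\xi$.

Suppose that $z_0,\ldots,z_{i-1}$ vanish; for $i=0$ this is no assumption. We claim that
\[
\E{z_i}\cdot\geq0\ \text{ on }c_v,\qquad \E{z_i}\cdot\leq0\ \text{ on }c_{v'}.
\]
For $i=0$ we have $\E{w_0(v)}\cdot=u\geq\E{w_0(v')}\cdot$ on $c_v$. For $i>0$ the two chains have the same $K_{i-1}$, so $\E{w_i(v)}\cdot=0\geq\E{w_i(v')}\cdot$ on $c_v$. The inequality on $c_{v'}$ is symmetric. Since $\E\xi\cdot<0$ on all of $\HH$, the claim forces $z_i=0$. Thus the two chains coincide, and $C(v)=C(v')$.
\end{proof}

\section{Invariant Measures with Positive Entropy}\label{entropy}

Suppose now that $m$ has entropy $h>0$. We shall prove that $C(v)$ takes only countably many values. We first show that the linear subspaces spanned by the typical geodesics of the various pieces have very small dimension as a subset of the Grassmannian. We then deduce that they are algebraic.

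Choose a probability measure $P$ on $T^1\HH$ equivalent to $\widetilde m$. Let $P_C$ be its conditional measures with respect to the map $v\mapsto C(v)$, and let $\nu_C$ be the image of $P_C$ under $v\mapsto v^+$. ``Almost every $C$'' refers to the law of $C(v)$.

We use the following elementary remark twice.
\begin{itemize}
\item[(S)] Fix $r_0>0$ smaller than the injectivity radius. If two vectors lie in a sufficiently small ball of $T^1\HH$ and their forward endpoints are at distance at least $e^{-t}$, then their orbits in $T^1M$ are $r_0$ apart at some time in $[0,t+O(1)]$.
\end{itemize}

\begin{lemma}\label{dimlemma}
Let $\eps>0$.
\begin{enumerate}
\item For almost every $C$, the measure $\nu_C$ vanishes on sets of Hausdorff dimension less than $h$. Consequently $\nu_C(B(\xi,r))\leq r^{h-\eps}$ for $\nu_C$-almost every $\xi$ and all sufficiently small $r$.
\item There are compact sets $E_1\subset E_2\subset\cdots\subset\partial\HH$, of upper box dimension less than $h+\eps$, whose union contains $v^+$ for almost every $v$.
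\end{enumerate}
\end{lemma}
\begin{proof}
The only positive Lyapunov exponent of the flow is $1$. By the Ledrappier--Young formula \cite{LY}, the conditional measures of $m$ on strong unstable manifolds have pointwise dimension $h$. So they vanish on sets of smaller Hausdorff dimension. By proposition \ref{hopfprop}, $P_C$ is an average of conditional measures of $P$ on unstable horospheres. On each of these horospheres the map $v\mapsto v^+$ is injective and locally bi-Lipschitz. This proves the first assertion of 1. The second is its standard reformulation in terms of lower pointwise dimension.

By the Brin--Katok theorem \cite{BK}, for almost every $v$ the Bowen ball of radius $r_0/3$ and length $t$ has measure at least $e^{-(h+\eps/2)t}$ for all $t\geq t(v)$. Consider the vectors in a small ball for which $t(v)$ is at most a given constant. By (S), those with $e^{-t}$-separated endpoints have disjoint Bowen balls of length $t+O(1)$. So their endpoints form a set of upper box dimension at most $h+\eps/2$. Take closures and finite unions.
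\end{proof}

Let $V(C)\subset\Span C$ be the linear span of the support of $\nu_C$. The measure class of $P$ is $\Gamma$-invariant, so $V(\gamma C)=\gamma V(C)$ for almost every $C$. By ergodicity $d=\dim V(C)$ is almost everywhere constant. Since $\nu_C$ has no atoms, $V(C)$ meets $\HH$. Moreover
\begin{equation}\label{inV}
c_v\subset V(C(v))\qquad\text{for almost every }v.
\end{equation}
Indeed, the distance from $c_v(t)$ to $V(C(v))\cap\HH$ is the value at $g_tv$ of a $\Gamma$-invariant measurable function. By recurrence it is bounded along sequences $t\to+\infty$ and $t\to-\infty$. So both endpoints of $c_v$ lie in $V(C(v))$.

We give the Grassmannian of $d$-planes the gap metric of the norm $|\cdot|$. An element $g\in G$ acts on it with Lipschitz constant at most $\|g\|^2$. We call closed balls $B_1,\ldots,B_d\subset\partial\HH$ \emph{independent} if every $d$-tuple in $B_1\times\cdots\times B_d$ is linearly independent. The span is then a Lipschitz function of the tuple.

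\begin{lemma}\label{small}
For every $\eps>0$ there is a compact set $\mathcal V$ of $d$-planes, of upper box dimension at most $2d\eps$, which contains $V(C(v))$ with positive probability.
\end{lemma}
\begin{proof}
Take the sets $E_j$ of lemma \ref{dimlemma}. For almost every $C$ we can find an integer $j$, balls $B_1,\ldots,B_d$ from a fixed countable basis whose doubles are independent, and sets $A_i(C)\subset B_i\cap E_j\cap\operatorname{supp}\nu_C$, such that
\[
\nu_C(A_i(C))\geq1/j,\qquad \nu_C(A_i(C)\cap B)\leq jr^{h-\eps}
\]
for every ball $B$ of any radius $r$. Fix $j$ and $B_1,\ldots,B_d$ which work for a set $\mathcal A$ of pieces of positive outer measure. Let $\mathcal V$ be the closure of $\{V(C):C\in\mathcal A\}$.

For small $r$, cover $E_j$ by $O(r^{-h-\eps})$ balls of radius $r$. Say that a $d$-tuple $(b_1,\ldots,b_d)$ of these balls belongs to $C\in\mathcal A$ if $b_i$ meets $A_i(C)$ for every $i$. At least $j^{-2d}r^{-d(h-\eps)}$ tuples belong to each $C$. If a tuple belongs to both $C$ and $C'$, then $\dist(V(C),V(C'))\leq cr$, with $c$ independent of $r$. There are $O(r^{-d(h+\eps)})$ tuples in all. So a $2cr$-separated set of planes $V(C)$, with $C\in\mathcal A$, has $O(r^{-2d\eps})$ elements.
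\end{proof}

Since $n\geq3$, local rigidity implies that $\Gamma$ is conjugate to a group of matrices with entries in a number field \cite[Chapters VI and VII]{Raghunathan}. We assume that this conjugation has been made.

\begin{lemma}\label{algebraic}
For almost every $C$ the plane $V(C)$ is defined over $\overline{\mathbb Q}$.
\end{lemma}
\begin{proof}
Let $K$ be a large constant, depending only on $\Gamma$, to be fixed in step 3. Choose $\eps$ with $3d\eps K<h/2$, and take $\mathcal V$ from lemma \ref{small}. For some $R$ the set
\[
Z=\{v: d(o,c_v(0))\leq R,\ V(C(v))\in\mathcal V\}
\]
has positive measure. By the ergodic theorem almost every $v$ has the following property: for all large $s$ there are $t\in[s,2s]$ and $\alpha\in\Gamma$ with $\alpha^{-1}g_tv\in Z$.

Fix a piece $C$ for which this holds $P_C$-almost everywhere and lemma \ref{dimlemma} applies. Put $V=V(C)$. Below, constants in $O(\cdot)$ may depend on everything except $s$.

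Let $\ell_0>0$ be the systole of $M$. For $\gamma\in\Gamma\setminus\{1\}$ and $z\in\HH$, the projections of $z$ and $\gamma z$ to the axis of $\gamma$ are at least $\ell_0$ apart. So $[z,\gamma z]$ passes within a distance of the axis which is bounded in terms of $\ell_0$. It follows that there is $\kappa=\kappa(\Gamma)$ with this property: if $B\subset\partial\HH$ is a small ball and $z,\gamma z$ both lie in the half-space spanned by $2B$, then $\gamma$ has a fixed point in $\kappa B$.

Choose small balls $B_1,\ldots,B_d$ centered on $\operatorname{supp}\nu_C$ such that the $\kappa B_i$ are independent. Let $B$ be one of them.

\emph{Step 1. An element which almost preserves $V$.}
Choose a bounded set of vectors $v$, of positive $P_C$-measure, such that $v^+\in B$ and the property above holds for all $s$ beyond a common threshold. Their endpoints form a set of Hausdorff dimension at least $h$. Given $s$, the element $\alpha$ attached to $v$ satisfies
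\[
\alpha^{-1}V\in\mathcal V,\qquad d(o,\alpha o)\leq 2s+O(1),
\]
and $\alpha o$ is within $O(e^{-s})$ of $v^+$ in the Klein ball. Hence, for all large $s$, at least $e^{hs/2}$ different elements $\alpha$ occur, and all the points $\alpha o$ lie in the half-space spanned by $2B$.

On the other hand, $\mathcal V$ is covered by $O(e^{3d\eps Ks})$ sets of diameter $e^{-Ks}$. So two of these elements $\alpha\neq\beta$ satisfy $\dist(\alpha^{-1}V,\beta^{-1}V)\leq e^{-Ks}$. The element $\gamma=\alpha\beta^{-1}$ maps $\beta o$ to $\alpha o$, and
\[
d(o,\gamma o)\leq4s+O(1),\qquad \dist(\gamma V,V)\leq\|\alpha\|^2e^{-Ks}=O(e^{(4-K)s}).
\]
Its axis passes within $2s+O(1)$ of $o$, and it has a fixed point $\zeta\in\kappa B$. Exchanging $\alpha$ and $\beta$ if necessary, we may assume that $\zeta$ is attracting.

\emph{Step 2. The point $\zeta$ is close to $V$.}
Let $\ell\geq\ell_0$ be the translation length of $\gamma$. Then $\|\gamma^i\|=O(e^{4s+i\ell})$ for $i\geq0$. Let $j$ be the least integer with $j\ell\geq Ks/4$. Summing a geometric series gives
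\[
\dist(\gamma^jV,V)\leq\sum_{i<j}\|\gamma^i\|^2\dist(\gamma V,V)=O(e^{(12-K/2)s}).
\]
Fix $x\in V\cap\HH$. The point $\gamma^jx\in\gamma^jV$ is within $4s+O(1)$ of the point at distance $j\ell$ along the ray from $o$ to $\zeta$. So it is within $O(e^{4s-j\ell})$ of $\zeta$ in the Klein ball. Therefore
\[
\dist(\zeta,V)=O(e^{(12-K/4)s}).
\]

\emph{Step 3. Liouville's inequality.}
For every large integer $s$, apply steps 1 and 2 to each $B_i$. Let $V_s$ be the span of the $d$ fixed points obtained. By independence,
\[
\dist(V_s,V)=O(e^{(12-K/4)s}).
\]
For large $s$ the elements $\gamma$ move $o$ by at most $5s$, so their word length is at most a constant times $s$. Their attracting fixed points are eigenvectors of simple eigenvalues. Thus the Pl\"ucker point of $V_s$ is algebraic, of bounded degree and of logarithmic height at most $c_1s$. Here the degree bound and $c_1$ depend only on $\Gamma$.

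By Liouville's inequality \cite[\S1.5]{BombieriGubler}, there is $c_2=c_2(\Gamma)$ such that either $V_s=V_{s+1}$ or $\dist(V_s,V_{s+1})\geq e^{-c_2s}$. Take $K$ with $K/4-12>c_2$. Then $V_s$ is eventually constant, and therefore equal to $V$.
\end{proof}

The next proposition contains part 1 of theorem \ref{main1}.

\begin{prop}\label{rigid}
There is a periodic piece $C$ such that $C(v)\in\Gamma\cdot C$ for almost every $v$, and $\dim_H\Lambda(\Gamma_C)\geq h$. Moreover, let $\Gamma_1$ be a finite index subgroup of $\Gamma_C$. For almost every $v$ with $C(v)=C$,
\begin{equation}\label{rec}
\text{there are }t_j\to+\infty\text{ and }\gamma_j\in\Gamma_1\text{ such that }\gamma_jg_{t_j}v\to v.
\end{equation}
\end{prop}
\begin{proof}
For almost every $C$, the set $V(C)\cap\ri C$ is nonempty by (\ref{inV}). It is open in $V(C)\cap\HH$, because $V(C)\subset\Span C$. Relative interiors of distinct pieces are disjoint, so only countably many such $C$ have a given $V(C)$. By lemma \ref{algebraic}, $C(v)$ takes countably many values on a set of full measure. By ergodicity we may take these values to form one orbit $\Gamma\cdot C$.

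The flow invariant set $S=\{v:C(v)=C\}$ is disjoint from $\gamma S$ for $\gamma\notin\Gamma_C$. So $S/\Gamma_1$ has finite measure, and (\ref{rec}) is Poincar\'e recurrence.

From (\ref{rec}) we get $v^+\in\Lambda(\Gamma_C)$ for almost every $v\in S$. Hence $\dim_H\Lambda(\Gamma_C)\geq h$ by lemma \ref{dimlemma}. Finally, the axes of the $\gamma_j$ lie in $C$, and by the closing lemma they pass arbitrarily close to $c_v(0)\in\ri C$. So one of them meets $\ri C$, and is therefore contained in it.
\end{proof}

\section{The Dimension of the Strata}\label{strata}

We now pass from entropy to dimension. Let $\mathcal N\subset L_\tau$ be closed, $\Gamma$-invariant and forward invariant. Put $\mathcal N^+=\{v^+:v\in\mathcal N\}$, and let $h(\mathcal N)$ be the topological entropy of the flow on $\mathcal N/\Gamma$. By (S) and the variational principle,
\begin{equation}\label{var}
\dim_P\mathcal N^+\leq h(\mathcal N)=\sup\{h(m):m\text{ ergodic on }\mathcal N/\Gamma\}.
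\end{equation}

\begin{proof}[Proof of theorem \ref{main1}, part 2]
The set of ideal points of the pieces is $L_\tau^+$. It contains every $\Lambda(\Gamma_p)$, since $\Gamma_p$ preserves $F(p)$. Every $\Gamma_C$ lies in some $\Gamma_p$. So (\ref{var}) and proposition \ref{rigid} give
\begin{equation}\label{formula}
d_\tau\leq\dim_HL_\tau^+\leq\dim_PL_\tau^+\leq h(L_\tau)\leq d_\tau.\qedhere
\end{equation}
\end{proof}

For part 3 we must show that untwisted pieces do not contribute, however large their stabilizers are. The reason is that they are isolated.

\begin{lemma}\label{isolation}
Let $C$ be an untwisted piece, and let $\Gamma_1\subset\Gamma_C$ be the finite index subgroup acting trivially on $C^\perp$. Suppose that $c_v\subset\ri C$ and that $v$ satisfies (\ref{rec}). Then every piece which contains the ray of a vector sufficiently close to $v$ contains $C$.
\end{lemma}
\begin{proof}
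After a translation we may assume that the barycenter of $C^*$ is $0$. Then $\tau$ vanishes on $\Gamma_C$, and $u=0$ on $C$.

Let $C'$ be a piece which does not contain $C$, with defining chain $(w_i)$ and faces $K_i$. As long as $w_0,\ldots,w_i$ lie in $C^\perp$, the face $K_i$ contains $C$ and is $\Gamma_1$-invariant. So there is a first index $i$ with $w_i\notin C^\perp$. Let $q\neq0$ be the orthogonal projection of $w_i$ to $\Span C$. We claim that
\begin{equation}\label{q}
\E q\cdot\leq0\ \text{ on }C,\qquad \E{\gamma q-q}\cdot\leq0\ \text{ on }C'\quad\text{for all }\gamma\in\Gamma_1.
\end{equation}
Note that $\gamma q-q=\gamma w_i-w_i$. If $i=0$, then $\E{w_0}\cdot\leq u=0$ on $C$, and $\E{\gamma w_0}\cdot\leq u=\E{w_0}\cdot$ on $C'$. If $i>0$, then $\E{w_i}\cdot$ and $\E{\gamma w_i}\cdot$ are nonpositive on $K_{i-1}\supset C\cup C'$, and the first vanishes on $C'$. This proves (\ref{q}).

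Suppose that the lemma fails along a sequence of vectors tending to $v$. Normalize the corresponding vectors $q$ and pass to a limit. We obtain a nonzero linear function $f=-\E q\cdot$ on $\Span C$ which is nonnegative on $C$, and hence positive on $\ri C$. Writing $x_t=c_v(t)$, we also have
\[
f(x_t)\leq f(\gamma x_t)\qquad\text{for all }t\geq0\text{ and }\gamma\in\Gamma_1.
\]
Take $t_j,\gamma_j$ as in (\ref{rec}). On the one hand $f(x_{t_j})\leq f(\gamma_jx_{t_j})\to f(x_0)$. On the other hand $2\gamma_jx_{t_j}-x_0$ tends to $x_0$ within $\Span C$, so it lies in the cone over $C$ for large $j$. Applying $\gamma_j^{-1}$ we get
\[
2f(x_{t_j})\geq f(\gamma_j^{-1}x_0)\geq f(x_0)>0.
\]
Thus $f(x_{t_j})$ is bounded away from $0$ and $\infty$. This is impossible, since $f(x_t)$ has the form $ae^t+be^{-t}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main1}, part 3]
For a piece $C'$, let $W(C')$ be the linear span of the untwisted periodic pieces contained in $C'$. Finitely many of them suffice to span it, so $W(C')$ takes countably many values.

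Let $\mathcal N$ be the closure of the set of vectors whose ray lies in some piece $C'$ and stays at distance at least $1$ from $W(C')\cap\HH$. Let $m$ be an ergodic measure of positive entropy on $\mathcal N/\Gamma$, and let $C$ be the piece given by proposition \ref{rigid}. Suppose that $C$ is untwisted, and take a typical $v\in\mathcal N$ with $C(v)=C$. By lemma \ref{isolation}, any piece $C'$ containing the ray of a vector close to $v$ satisfies $C\subset W(C')$. That ray starts at distance less than $1$ from $C$. This contradicts $v\in\mathcal N$. So $C$ is twisted and $h(m)\leq\delta_\tau$. By (\ref{var}), $\dim_P\mathcal N^+\leq\delta_\tau$.

Now let $C'$ be a piece of dimension at most $k$. It is spanned by its ideal points, so
\[
\Span C'=W(C')\oplus\mathbb R\xi_1\oplus\cdots\oplus\mathbb R\xi_j
\]
for some ideal points $\xi_i$ of $C'$, with $\dim W(C')+j\leq k+1$. Since $\xi_i\notin W(C')$, a ray in $C'$ towards $\xi_i$ eventually stays far from $W(C')\cap\HH$. Hence $\xi_i\in\mathcal N^+$.

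It follows that $X_{(k)}$ is covered by countably many locally Lipschitz images of subsets of $(\mathcal N^+)^j\times\mathbb R^k$, with $j\leq k+1$. Packing dimension is countably stable and subadditive under products. The bound follows.
\end{proof}

\section{Measured Laminations and the Singularity in the Past}\label{laminations}

In this section we prove theorem \ref{main2}. We begin with uniqueness, where we follow Bonsante's construction of a domain from a measured stratification.

\begin{prop}
If a measured lamination gives the map $\rho$ and the cocycle $\tau$, then $\rho$ is almost everywhere the Lorentzian gradient $\nabla u$ of the support function of $\dom$. In particular a measured lamination is determined by its class.
\end{prop}
\begin{proof}
No leaf meets the interior of a plaque $T$, so $\rho$ is almost everywhere equal to a constant $p_T$ on $T$. Since $\E{\rho(x,y)}y\geq0$, we have $\E{p_T-p_{T'}}y\geq0$ for all plaques $T,T'$ and almost all $y\in T$. By continuity the same inequality holds when $y$ is an ideal point of $T$.

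Consider the set of $p$ such that $\E{p-p_T}\xi\leq0$ for every plaque $T$ and every ideal point $\xi$ of $T$. It is $\Gamma_\tau$-invariant, and it contains every $p_T$ together with its future. Its interior is the intersection of the futures of the null hyperplanes $p_T+\xi^\perp$ and of their limits. So the interior is a regular domain, and it equals $\dom$ by (B1).

Every $x\in T$ is a positive combination of ideal points of $T$. Hence $p_T\in\partial u(x)$, which proves the first assertion. Adding a coboundary to $\tau$ only translates $\dom$. So $\rho(x,y)=\nabla u(y)-\nabla u(x)$ depends only on $[\tau]$.
\end{proof}

From now on suppose that $\delta_\tau<1/n$. By theorem \ref{main1},
\begin{equation}\label{thin}
\dim_HX_{(k)}<k+1\qquad\text{for }k\leq n-1.
\end{equation}
We apply the words plaque and leaf to the pieces of $Y_\tau$. By (\ref{thin}) the interiors of the plaques have full measure, and $\nabla u$ is constant on each of them.

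Call a pair of distinct points $(x,y)$ \emph{good} if:
\begin{itemize}
\item $x,y\notin X_{(n-1)}$, and $[x,y]$ meets $X_{(n-1)}$ in a set of length zero;
\item $[x,y]$ does not meet $X_{(n-2)}$;
\item $\nabla u$ has bounded variation on $[x,y]\setminus X_{(n-1)}$.
\end{itemize}
Almost every pair is good. For the second condition, recall that almost every line misses a given set of $(n-1)$-dimensional measure zero. For the third, recall that the gradient of a convex function has locally bounded variation, and hence so does its restriction to almost every line \cite[\S3.11]{AFP}.

A good segment is transverse to every leaf that it meets. Otherwise it would exit the leaf through its relative boundary, which lies in $X_{(n-2)}$.

\begin{lemma}\label{arc}
If $(x,y)$ is good, then $A=\bigcup_{z\in[x,y]}\partial u(z)$ is a rectifiable arc in $\Sigma$ from $\nabla u(x)$ to $\nabla u(y)$. For all but countably many $p\in A$, the piece $F(p)$ is a leaf in $\mathcal L(x,y)$, and $A$ has oriented tangent direction $\mathbf n_{F(p)}$ at $p$.
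\end{lemma}
\begin{proof}
The set $A$ is compact. For $z\in[x,y]$, either $\partial u(z)$ is a point, or $z$ lies in a leaf $C$ and $\partial u(z)$ is a segment parallel to $\mathbf n_C$.

The function $\lambda(p)=\E p{y-x}$ maps $A$ onto the interval of slopes of the support lines of $u$ along the affine segment from $x$ to $y$. If $\lambda(p)=\lambda(p')$, then $p$ and $p'$ define the same support line, so they belong to the same $\partial u(z)$. Since $\lambda(\mathbf n_C)>0$, this gives $p=p'$. So $A$ is an arc parametrized by $\lambda$.

The points of $[x,y]\setminus X_{(n-1)}$ are dense in $[x,y]$. Hence the closure of their images under $\nabla u$ omits from $A$ only open straight segments, each contained in a single $\partial u(z)$. So the length of $A$ is the variation of $\nabla u$, which is finite.

For $p\in A$ the piece $F(p)$ meets $[x,y]$, so it is a plaque or a leaf. The first case occurs for countably many $p$. In the second case $C=F(p)$ meets $[x,y]$ in a single point $z\in\ri C$. Let $p_j\in A\setminus\{p\}$ tend to $p$, with $p_j\in\partial u(z_j)$ and $z_j\in[x,y]$. Then $z_j\to z$. We have $\E{p_j-p}\cdot\leq0$ on $C$ and $\E{p_j-p}{z_j}\geq0$. So any limit $w$ of $(p_j-p)/|p_j-p|$ satisfies $\E w\cdot\leq0$ on $C$ and $\E wz\geq0$. As $z\in\ri C$, it follows that $w\in C^\perp$. The orientation is determined by $\lambda(\mathbf n_C)>0$.
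\end{proof}

\begin{proof}[End of the proof of theorem \ref{main2}]
On the set of $p\in\Sigma$ for which $F(p)$ is a leaf, consider the measure $|\mathbf n_{F(p)}|^{-1}\mathcal H^1$, where $\mathcal H^1$ is Euclidean Hausdorff measure. Every leaf is crossed by an open set of segments, so this set of points is covered by countably many of the arcs $A$. On each such arc the measure is Lorentzian arc length, by lemma \ref{arc}. Hence it is $\Gamma_\tau$-invariant. This is the length measure of the statement.

Let $\mu$ be its image under $p\mapsto F(p)$. For a good pair, $\mu(\mathcal L(x,y))$ is the Lorentzian length of $A$, which is finite. Integrating the tangent vector of $A$ gives
\[
\int_{\mathcal L(x,y)}\mathbf n_C\,\mathrm d\mu(C)=\nabla u(y)-\nabla u(x).
\]
So we have a measured lamination. Its class is $[\tau]$, because $\nabla u(\gamma x)=\gamma_\tau\nabla u(x)$. This proves part 1.

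By (B3) the shape operator $\mathrm dN$ of $\widetilde S_a$ exists and is self-adjoint almost everywhere. It has rank at most $k$ almost everywhere on $N^{-1}(X_{(k)})$. Otherwise Fubini's theorem and the area formula, applied on a suitable $(k+1)$-dimensional slice, would give $\mathcal H^{k+1}(X_{(k)})>0$, contrary to (\ref{thin}).

Now let $q=p+ax$, with $x\in\ri C$ and $\dim C=k$. The surface $\widetilde S_a$ contains $p+aC$. So $\mathrm dN_q$ is multiplication by $1/a$ on a subspace of dimension $k$. For almost every $q$ the rank bound forces the other eigenvalues to vanish. This proves part 2.
\end{proof}

\section{Generic Spacetimes}\label{generic}

If $d_\tau$ is large, then $[\tau]$ restricts to zero on a subgroup with large limit set. We shall find a finite cover in which, for every such subgroup, some class has nonzero restriction.

We describe classes by their boundary functions, as in \cite{BF}. Let $\varphi$ be a continuous function on the future null cone, homogeneous of degree $1$. Call it \emph{$\Gamma$-automorphic} if for every $\gamma\in\Gamma$ there is $\sigma_\gamma\in\RR$ with
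\[
\varphi(\gamma\xi)=\varphi(\xi)+\E{\sigma_\gamma}{\gamma\xi}\qquad\text{for all }\xi.
\]
Then $\sigma$ is a cocycle, and it is a coboundary if $\varphi$ is linear.

Every cocycle arises in this way. To see this, choose a smooth map $\psi:\HH\to\RR$ with $\psi\circ\gamma=\gamma_\sigma\circ\psi$. By cocompactness, the differential of $\E{\psi(x)}\xi$ with respect to $x$ is bounded by a constant times $|\E x\xi|$. So this function converges exponentially fast along rays towards $\xi$, to a limit $\varphi(\xi)$ which does not depend on the ray. The convergence is uniform over the rays from $o$, so $\varphi$ is continuous.

Suppose that $\sigma$ is a coboundary on a non-elementary subgroup $\Delta$, with fixed point $p$. Then $\varphi-\E p\cdot$ is $\Delta$-invariant. By homogeneity it vanishes on the null eigenvectors of the nontrivial elements of $\Delta$. Therefore
\begin{equation}\label{linear}
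\varphi=\E p\cdot\qquad\text{on }\Lambda(\Delta).
\end{equation}

\begin{lemma}\label{relation}
Let $\sum_ic_i\xi_i=0$ be a nontrivial linear relation among distinct points of $\partial\HH$. If $\sum_ic_i\varphi(g\xi_i)=0$ for all $g\in G$, then $\varphi$ is linear.
\end{lemma}
\begin{proof}
Averaging the functions $\varphi\circ g$ against smooth approximate identities of $G$, we reduce to the case where $\varphi$ is smooth. Say $c_0\neq0$. Subtracting a linear function, we may assume that $\varphi(\xi_0)=0$.

Parametrize the null vectors with $\E\xi{\xi_0}=-1$ by $\xi(z)=\xi(0)+z+\frac12\E zz\xi_0$, where $z$ ranges over the Euclidean space $\{\xi_0,\xi(0)\}^\perp$. Put $f(z)=\varphi(\xi(z))$. Since $\varphi$ is smooth and vanishes at $\xi_0$, the function $f$ has at most linear growth.

Write $c_i\xi_i=c_i'\xi(z_i)$ for $i\geq1$. The relation gives $\sum c_i'\E{z_i}{z_i}=-2c_0\neq0$. Applying the hypothesis to the elements of $G$ fixing the direction of $\xi_0$, we get
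\[
\sum_{i\geq1}c_i'f(z+tRz_i)=0\qquad\text{for all }z,\ t>0,\ R\in\mathrm{SO}(n-1).
\]
Differentiate twice at $t=0$ and average over $R$. We find that $f$ is harmonic. Having linear growth, it is affine. So $\varphi$ is linear.
\end{proof}

\begin{lemma}\label{separated}
For every $\eps>0$ there is $\eta=\eta(\Gamma,\eps)>0$ such that every set $\Lambda\subset\partial\HH$ with $\dim_H\Lambda\geq\eps/2$ has a $\Gamma$-translate containing $n+2$ points which are $\eta$-separated.
\end{lemma}
\begin{proof}
By cocompactness, for every ball of radius $r\leq1$ some element of $\Gamma$ expands all distances in the ball by a factor at least $1/(cr)$, where $c=c(\Gamma)$. If the conclusion fails, the intersection of $\Lambda$ with any such ball is covered by $n+1$ balls of radius $c\eta r$. Iterating gives
\[
\dim_H\Lambda\leq\frac{\log(n+1)}{\log(1/(c\eta))},
\]
which is less than $\eps/2$ for small $\eta$.
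\end{proof}

\begin{proof}[Proof of theorem \ref{main3}]
A nonzero class gives a nonlinear $\Gamma$-automorphic function $\varphi$. Take $\eta$ from lemma \ref{separated}. Consider the relations $\sum c_i\xi_i=0$, with $\sum c_i^2=1$, among $n+2$ points which are $\eta$-separated. They form a compact set.

By lemma \ref{relation}, each of them satisfies $\sum c_i\varphi(g\xi_i)\neq0$ for some $g\in G$. This is an open condition on the relation and on $g$. Since $\Gamma$ is arithmetic, its commensurator is dense in $G$. So finitely many elements $g_1,\ldots,g_l$ of the commensurator suffice for all the relations.

Let $\Gamma'$ be a normal subgroup of finite index in $\Gamma$ which is contained in every $g_j^{-1}\Gamma g_j$. Then all the functions $\varphi\circ g_j\circ\gamma$, with $\gamma\in\Gamma$, are $\Gamma'$-automorphic.

Let $\Gamma''\subset\Gamma'$ have finite index, and let $\Delta\subset\Gamma''$ satisfy $\dim_H\Lambda(\Delta)\geq\eps/2$. By lemma \ref{separated}, some $\gamma\Lambda(\Delta)$ contains $n+2$ points which are $\eta$-separated. These points are linearly dependent. So for some $j$ the function $\varphi\circ g_j\circ\gamma$ does not agree with any linear function on $\Lambda(\Delta)$. By (\ref{linear}), the kernel of the restriction map
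\[
H^1(\Gamma'',\RR)\longrightarrow H^1(\Delta,\RR)
\]
is a proper subspace.

The pairs $(\tau,p)$ such that $\Delta_\tau$ fixes $p$ are defined by linear equations in a finite dimensional space, and so by finitely many elements of $\Delta$. Hence only countably many kernels occur. If $d_\tau\geq\eps$, then $[\tau]$ lies in one of them, with $\Delta$ the stabilizer of a point of $\Sigma$.

It remains to show that $d_\tau$ is upper semicontinuous. Let $\tau_j\to\tau$. By (\ref{formula}) there are invariant probability measures $m_j$ on $L_{\tau_j}/\Gamma''$ with entropy at least $d_{\tau_j}-1/j$. By (B2) and convexity the support functions converge locally uniformly. So every limit of the $m_j$ is carried by $L_\tau/\Gamma''$. For an Anosov flow the entropy is an upper semicontinuous function of the measure. Therefore $d_\tau=h(L_\tau)\geq\limsup d_{\tau_j}$.
\end{proof}

\section{Conclusions}

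We have seen that the size of a geodesic stratification is governed by the stabilizers of the action of $\Gamma$ on the singularity. If these stabilizers are all cyclic or trivial, the ideal points of all the pieces together form a set of dimension zero. A flat spacetime can fail to come from a measured lamination only if it has a twisted piece, of dimension between $2$ and $n-2$, with non-elementary stabilizer.

The first open question is whether theorem \ref{main2} holds for these spacetimes too. The finiteness of the normal rotation group is used only in lemma \ref{isolation}. When that group is infinite, the vector $\gamma w_i-w_i$ acquires a normal component. Other pieces might then follow a twisted piece for a long time without containing it.

The second question concerns exceptional paths. Lemma \ref{arc} provides the rectifiable lifts asked for in the last section of \cite{Bonsante}, and identifies their tangents with the normals of the leaves, but only for almost every segment. Our argument says nothing about the remaining admissible segments, even when $\delta_\tau=0$.

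Finally, one can ask for the same results for the boundary of the convex core of a hyperbolic manifold or of an anti-de Sitter spacetime. There the holonomy need not be algebraic, so lemma \ref{algebraic} would need a different proof.

\end{document}
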